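\documentclass[11pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage[top=1.25in, bottom=1.25in,left=1.25in,right=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Convex hulls in Coxeter groups and Schubert classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in any Coxeter group, the geometric convex hull of weak order intervals $[e,u_1]_R,\ldots,[e,u_k]_R$ has volume at most $\prod_i|[e,u_i]_R|$, in units of one chamber. This is a geometric form of the hull conjecture of Gaetz and Gao. It extends Sidorenko's inequality from opposite chambers of a finite group to arbitrary chambers of an arbitrary Coxeter group.

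The proof realizes the size of a weak order interval as the rank of a matrix of localized \textit{Schubert classes}. The same matrices give the original, combinatorial form of the conjecture up to a factor of two in type $D$, and exactly for a family of triples in every finite type. We also lift the surjection $W/U\times U\to W$ of Gaetz and Gao to the integral cohomology of the flag variety, extending the Leray--Hirsch theorem from parabolic subgroups to all weak order intervals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a subset $X$ of a Coxeter group $W$, let $\Conv(X)$ be its convex hull in the right Cayley graph. For example, $\Conv(e,u)$ is the right weak order interval $[e,u]_R$. The \emph{strong hull conjecture} of Gaetz and Gao \cite[Conj.~1.2]{hull-metric} asks whether
\begin{equation}\label{eq:hull}
|\Conv(u,v,w)|\leq|\Conv(u,v)|\cdot|\Conv(v,w)|
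\end{equation}
for all $u,v,w\in W$. When $W=S_n$ and $w=uw_0$, this is Sidorenko's inequality \cite{Sidorenko} for the numbers of linear extensions of two complementary two-dimensional posets; see \cite{BBS,CPP} for other proofs.

Gaetz and Gao proved \eqref{eq:hull} in types $A$ and $B$ and for right-angled groups, and checked it by computer in types $G_2$, $H_3$, $D_4$ and $F_4$ \cite{hull-metric}. Liu proved it for the affine groups of rank three \cite{Liu}. These arguments are specific to the groups in question. One case has a uniform proof, namely that of opposite elements $w=uw_0$ in a finite group. It follows from the recent theorem \cite[Thm.~1.3]{GG} that multiplication $W/U\times U\to W$ is surjective, where $U$ is a principal right weak order ideal and $W/U$ is the generalized quotient of Bj\"orner and Wachs \cite{Bjorner-Wachs}.

An element $x\in W$ is also a chamber $xD$ of the Tits cone, where $D$ is the closed fundamental chamber. A finite set $X\subseteq W$ therefore has a second convex hull, the \emph{geometric hull}
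\[
\Cone(X)\coloneqq\sum_{x\in X}xD .
\]
It need not be a union of chambers, so we measure it by counting the points of a regular orbit. Our main theorem is the hull inequality for this hull, with no restriction on the group, on the elements, or on their number.

\begin{thm}\label{thm:main}
Let $W$ be any Coxeter group of finite rank, let $v,u_1,\ldots,u_k\in W$, and put $C_i=\Conv(v,u_i)$. Then for every point $\mu$ in the interior of $D$,
\[
\bigl|W\mu\cap\Cone(C_1\cup\cdots\cup C_k)\bigr|\leq|C_1|\cdots|C_k|.
\]
\end{thm}

\noindent The points counted on the left are the points $c\mu$ for $c$ in a subset of $\Conv(v,u_1,\ldots,u_k)$. If $u_2=u_1w_0$, then the geometric hull is the whole space, and we recover $|W|\leq|C_1||C_2|$ by an argument independent of \cite{GG}. The bound is sharp: by \cite[Thms.~1.3 and~1.4]{GG}, for a finite Weyl group and $k=2$, equality holds in this case exactly when $v^{-1}u_1$ is \textit{separable}.

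Averaging over $\mu$ gives a volume inequality in each of the three geometries of constant curvature. On the sphere, the convex hull of a set means the intersection of the sphere with the convex cone that the set generates.

\begin{cor}\label{cor:volume}
Let $W$ be generated by the reflections in the facets of a finite-sided Coxeter polyhedron $P$ in spherical, Euclidean or hyperbolic space, with $P$ of finite volume. Let $P_i$ be the union of the chambers $cP$ for $c\in\Conv(v,u_i)$. Then
\[
\frac{\vol\operatorname{conv}(P_1\cup\cdots\cup P_k)}{\vol P}\leq\prod_{i=1}^k\frac{\vol P_i}{\vol P}.
\]
\end{cor}

The main new tool is a linear-algebraic description of the size of a \textit{weak} order interval in terms of \textit{Bruhat} order.

\begin{thm}\label{thm:rank}
Let $W$ be any Coxeter group of finite rank. There is a field $Q$ and, for every $u\in W$, a $W\times W$ matrix $A_u$ over $Q$ of rank $|[e,u]_R|$ such that
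\[
A_u(c,c')\neq0\quad\Longleftrightarrow\quad u\leq_B c'c^{-1}u .
\]
\end{thm}

\noindent The entries of $A_u$ are the localized Schubert classes of Kostant and Kumar \cite{Kostant-Kumar}. Rank is submultiplicative under entrywise products, so a hull inequality follows whenever the entrywise product of the $A_{u_i}$ is triangular on a large set. Bounding the size of a set by the rank of a matrix with prescribed zeros is the method of Haemers \cite{Haemers}. The intersections of translated Schubert varieties behind our entrywise products appear in work of Belkale and Kumar \cite{Belkale-Kumar} and of Francone and Ressayre \cite{Francone-Ressayre}.

Theorem~\ref{thm:rank} also applies to the combinatorial hull. It gives a short new proof of \eqref{eq:hull} in types $A$ and $B$, for any number of factors. In the remaining infinite family of finite Coxeter groups it loses a factor that does not depend on the rank or on $k$.

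\begin{thm}\label{thm:typeD}
If $W$ has type $D_n$ and $v,u_1,\ldots,u_k\in W$, then
\[
|\Conv(v,u_1,\ldots,u_k)|\leq2\prod_{i=1}^k|\Conv(v,u_i)|.
\]
\end{thm}

In every finite type we obtain \eqref{eq:hull} itself when $u$ and $w$ are opposite modulo a suitable parabolic subgroup.

\begin{thm}\label{thm:parabolic}
Let $W$ be finite and let $u,w\in W$. Suppose that every connected component of $\Supp(u^{-1}ww_0)$ has type $A$, type $B$, or rank two. Then \eqref{eq:hull} holds for all $v\in W$.
\end{thm}

\noindent In types $D$ and $E$, the hypothesis says only that $u^{-1}ww_0$ omits one of the four generators of the subdiagram $D_4$. The case obtained in \cite{GG} is $u^{-1}ww_0=e$. We do not settle \eqref{eq:hull} for all triples in types $D$, $E$ and $H_4$, and for infinite groups we claim nothing about it beyond Theorem~\ref{thm:main}.

Finally, we show that the surjection theorem has a counterpart in Schubert calculus. Let $W$ be the Weyl group of a complex semisimple group $G$, with Schubert classes $\sigma_x\in H^{2\ell(x)}(G/B;\Z)$.

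\begin{thm}\label{thm:cohomology}
Let $u\in W$ and $U=[e,u]_R$. Then the products $\sigma_a\sigma_{b^{-1}}$, for $a\in W/U$ and $b\in U$, span $H^*(G/B;\Z)$. They form a basis if and only if $u$ is separable.
\end{thm}

\noindent When $U$ is a standard parabolic subgroup, this is the Leray--Hirsch theorem for the fibration $G/B\to G/P$.

\subsection*{Outline}
Section~\ref{sec:prelim} recalls the facts we need about Coxeter groups, convex hulls, and Schubert classes. Section~\ref{sec:rank} proves Theorem~\ref{thm:rank} and extracts from it a general counting bound. Section~\ref{sec:geometric} applies this bound to geometric hulls, proving Theorem~\ref{thm:main} and Corollary~\ref{cor:volume}. Section~\ref{sec:finite} applies it to combinatorial hulls, proving Theorems~\ref{thm:typeD} and~\ref{thm:parabolic}. Section~\ref{sec:cohomology} proves Theorem~\ref{thm:cohomology}.

\section{Preliminaries}\label{sec:prelim}

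\subsection{Coxeter groups and convex hulls}\label{sub:coxeter}
Our reference for this material is \cite{Bjorner-Brenti}. Throughout, $(W,S)$ is a Coxeter system with $S$ finite, identity $e$, and length function $\ell$. A product $ab$ is \emph{reduced} if $\ell(ab)=\ell(a)+\ell(b)$; we then write $a\leq_R ab$ and $b\leq_L ab$. Bruhat order is denoted $\leq_B$. We will use the following case of the \emph{lifting property}: if $x\leq_B y$, and $s\in S$ satisfies $xs<_Bx$ and $ys<_By$, then $xs\leq_B ys$. The set of generators occurring in a reduced word for $x$ is $\Supp(x)$.

For $K\subseteq S$, each $x\in W$ has parabolic decompositions $x=x^Kx_K={}_Kx\cdot{}^Kx$, where $x_K$ and ${}_Kx$ lie in the parabolic subgroup $W(K)$, and $x^K$ and ${}^Kx$ are minimal coset representatives. The map $x\mapsto x^K$ preserves Bruhat order. If $p=p^K$, then $g\mapsto pg$ is an isomorphism of Bruhat orders from $W(K)$ to $pW(K)$. When $W$ is finite, multiplication on either side by the longest element $w_0$ reverses Bruhat order. In this case the generalized quotient of $U=[e,u]_R$ is $W/U=[e,w_0u^{-1}]_L$ \cite{Bjorner-Wachs}.

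Let $V$ be a real vector space with basis $\{\alpha_s\mid s\in S\}$ and a symmetric bilinear form such that
\[
(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})\ \text{ if }m_{st}<\infty,\qquad(\alpha_s,\alpha_t)\leq-1\ \text{ if }m_{st}=\infty .
\]
Any such form may be used. The group $W$ acts on $V$, with root system $\Phi=\Phi^+\sqcup-\Phi^+$. The reflection in a root $\beta$ is $t_\beta\colon\gamma\mapsto\gamma-2(\beta,\gamma)\beta$. We write $\hgt(\beta)$ for the sum of the coordinates of $\beta$. The \emph{inversion sets} of $x\in W$ are
\[
I_R(x)=\{\beta\in\Phi^+\mid x\beta\notin\Phi^+\},\qquad I_L(x)=I_R(x^{-1}).
\]
If $x\leq_B y$, then there is a chain
\begin{equation}\label{eq:chain}
x=g_0,\ g_1,\ \ldots,\ g_r=y\quad\text{with}\quad g_j=g_{j-1}t_{\beta_j}\quad\text{and}\quad\beta_j,\ g_{j-1}\beta_j\in\Phi^+ .
\end{equation}

The \emph{fundamental chamber} is $D=\{\lambda\in V^*\mid\langle\alpha_s,\lambda\rangle\geq0\text{ for all }s\in S\}$. Points of its interior $D^\circ$ have trivial stabilizer. A positive root is negative on $xD^\circ$ if it lies in $I_L(x)$, and positive there otherwise.

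A subset of $W$ is \emph{convex} if it contains every shortest path in the right Cayley graph between two of its elements. Left multiplication commutes with both $\Conv$ and $\Cone$, so in all of our hull inequalities we may take $v=e$. By \cite{Bjorner-Wachs} (see also \cite[\S2]{hull-metric}),
\begin{equation}\label{eq:conv}
\Conv(e,u_1,\ldots,u_k)=\{c\in W\mid I_L(c)\subseteq I_L(u_1)\cup\cdots\cup I_L(u_k)\}.
\end{equation}
Equivalently, $c$ lies in this hull if and only if every root that is nonnegative on $D$ and on all the $u_iD$ is positive on $cD^\circ$.

\subsection{Schubert classes}\label{sub:schubert}
Let $Q$ be the fraction field of $\Sym(V)$. Let $Q\rtimes W$ be the twisted group algebra, in which $g\cdot r=g(r)\cdot g$ for $g\in W$ and $r\in Q$. The elements $\partial_s=\alpha_s^{-1}(s-1)$ square to zero and satisfy the braid relations; see \cite{Kostant-Kumar}, and \cite[Ch.~IV]{Hiller} for the non-crystallographic dihedral groups. Hence a reduced word for $x$ defines an element $\partial_x$ depending only on $x$. We have $\partial_a\partial_b=\partial_{ab}$ if $ab$ is reduced, and $\partial_a\partial_b=0$ otherwise. Since $\partial_x$ is a nonzero multiple of $x$ plus a combination of shorter elements, the $\partial_x$ form a basis of $Q\rtimes W$ as a left $Q$-vector space.

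\begin{defin}[\cite{Kostant-Kumar}]
The \emph{Schubert classes} $\xi^x\colon W\to Q$ are defined by
\[
g=\sum_{x\in W}\xi^x(g)\,\partial_x\qquad(g\in W).
\]
\end{defin}

The following properties are standard, and (b) is the formula of \cite{AJS,Billey}. It is important that (a) holds whether or not $dg$ is reduced, so we include the proof.

\begin{lem}\label{lem:schubert}
Let $x,d,g\in W$.
\begin{enumerate}
\item[(a)] We have $\displaystyle\xi^x(dg)=\sum_{x=ab\ \mathrm{reduced}}\xi^a(d)\cdot d\bigl(\xi^b(g)\bigr)$.
\item[(b)] Let $g=s_1\cdots s_m$ be a reduced word and put $\gamma_j=s_1\cdots s_{j-1}\alpha_{s_j}$. Then $\xi^x(g)$ is the sum of $\gamma_{j_1}\cdots\gamma_{j_r}$ over all $j_1<\cdots<j_r$ such that $s_{j_1}\cdots s_{j_r}$ is a reduced word for $x$.
\item[(c)] We have $\xi^x(g)\neq0$ if and only if $x\leq_B g$. Moreover $\xi^x(x)=\prod_{\beta\in I_L(x)}\beta$.
\end{enumerate}
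\end{lem}
\begin{proof}
For (a), compare the coefficients of $\partial_x$ in
\[
dg=d\sum_b\xi^b(g)\,\partial_b=\sum_b d\bigl(\xi^b(g)\bigr)\,d\,\partial_b=\sum_{a,b}d\bigl(\xi^b(g)\bigr)\,\xi^a(d)\,\partial_a\partial_b .
\]
Since $s=1+\alpha_s\partial_s$, the case $d=s$ reads
\begin{equation}\label{eq:left-recursion}
\xi^x(sg)=\begin{cases}s\bigl(\xi^x(g)\bigr)+\alpha_s\cdot s\bigl(\xi^{sx}(g)\bigr)&\text{if }sx<_Bx,\\ s\bigl(\xi^x(g)\bigr)&\text{otherwise.}\end{cases}
\end{equation}
This gives (b) by induction on $m$. The $\gamma_j$ are the elements of $I_L(g)$. They are positive roots, so the sum in (b) has no cancellation, and (c) follows from the subword property of Bruhat order.
\end{proof}

\section{Weak order intervals as ranks}\label{sec:rank}

We begin by observing that the condition in Theorem~\ref{thm:rank} passes to prefixes.

\begin{lem}\label{lem:prefix}
If $u\leq_B hu$ and $a\leq_R u$, then $a\leq_B ha$.
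\end{lem}
\begin{proof}
By induction we may assume that $a=us<_Bu$ for some $s\in S$. If $hus<_Bhu$, this is the lifting property. Otherwise $us<_Bu\leq_Bhu<_Bhus$.
\end{proof}

The rank of an infinite matrix is the supremum of the ranks of its finite submatrices.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Define
\[
A_u(c,c')\coloneqq(c')^{-1}\bigl(\xi^u(c'c^{-1}u)\bigr)\in Q .
\]
By Lemma~\ref{lem:schubert}(c), this entry is nonzero exactly when $u\leq_Bc'c^{-1}u$. Lemma~\ref{lem:schubert}(a), with $d=c'$ and $g=c^{-1}u$, gives
\[
A_u(c,c')=\sum_{a\leq_Ru}\xi^{a^{-1}u}(c^{-1}u)\cdot(c')^{-1}\bigl(\xi^a(c')\bigr).
\]
Each summand is a function of $c$ times a function of $c'$. Hence $A_u$ has rank at most $|[e,u]_R|$.

For the reverse inequality, suppose that $c\leq_Ru$ and $A_u(c,c')\neq0$. Lemma~\ref{lem:prefix}, with $h=c'c^{-1}$ and $a=c$, gives $c\leq_Bc'$. So the principal submatrix indexed by $[e,u]_R$ is triangular with nonzero diagonal.
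\end{proof}

\begin{defin}\label{def:arrow}
Fix $u_1,\ldots,u_k\in W$. For distinct $c,c'\in W$, write $c\to c'$ if the element $h=c'c^{-1}$ satisfies $u_i\leq_Bhu_i$ for every $i$. A set $X\subseteq W$ is \emph{acyclic} for $(u_1,\ldots,u_k)$ if it contains no directed cycle of these arrows.
\end{defin}

All of our inequalities come from the following bound.

\begin{cor}\label{cor:acyclic}
If $X\subseteq W$ is acyclic for $(u_1,\ldots,u_k)$, then $|X|\leq\prod_{i=1}^k|[e,u_i]_R|$.
\end{cor}
\begin{proof}
It suffices to treat finite $X$. Consider the $X\times X$ matrix $A$ with entries $A(c,c')=\prod_iA_{u_i}(c,c')$. Its diagonal entries are nonzero, and an off-diagonal entry is nonzero exactly when $c\to c'$. Since $X$ is acyclic, it has a linear order making $A$ triangular, so $A$ has rank $|X|$. On the other hand, $A$ is a submatrix of the Kronecker product of the $A_{u_i}$. By Theorem~\ref{thm:rank}, that product has rank $\prod_i|[e,u_i]_R|$.
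\end{proof}

\begin{remark}
Suppose that $W$ is finite and $u_2=u_1w_0$. The conditions on $h$ become $u_1\leq_Bhu_1\leq_Bu_1$, so there are no arrows at all. Corollary~\ref{cor:acyclic} with $X=W$ then gives Sidorenko's inequality in every finite Coxeter group.
\end{remark}

\section{The geometric hull inequality}\label{sec:geometric}

To prove Theorem~\ref{thm:main}, we exhibit a function that increases along every arrow leaving the geometric hull or lying within it. For $x\in W$, put
\[
\chi(x)\coloneqq\sum_{\beta\in I_R(x)}\beta\ \in V .
\]

\begin{lem}\label{lem:chi}
For $h,x\in W$ and $\beta\in\Phi^+$, we have
\[
\chi(hx)-\chi(x)=x^{-1}\chi(h)\qquad\text{and}\qquad\chi(xt_\beta)-\chi(x)=\hgt(x\beta)\,\beta .
\]
\end{lem}
\begin{proof}
Extend the bilinear form to $V\oplus\R\rho$ by setting $(\rho,\rho)=0$ and $(\rho,\alpha_s)=\frac12$ for all $s\in S$. The reflections in the simple roots define an action of $W$ on this larger space. Indeed, when $m_{st}<\infty$, the plane spanned by $\alpha_s$ and $\alpha_t$ is positive definite, and both reflections fix its orthogonal complement.

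We have $s\rho=\rho-\alpha_s$. When $xs$ is reduced, we also have $I_R(xs)=\{\alpha_s\}\sqcup sI_R(x)$. Induction on length therefore gives $\chi(x)=\rho-x^{-1}\rho$. The first identity is now immediate. For the second,
\[
\chi(xt_\beta)-\chi(x)=x^{-1}\rho-t_\beta x^{-1}\rho=2(\beta,x^{-1}\rho)\beta=2(x\beta,\rho)\beta=\hgt(x\beta)\,\beta.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:positive}
If $a\leq_Bha$ and $\lambda\in aD$, then $\langle\chi(h),\lambda\rangle\geq0$, with equality only if $h\lambda=\lambda$.
\end{lem}
\begin{proof}
Write $\lambda=a\nu$ with $\nu\in D$, and take a chain \eqref{eq:chain} from $a$ to $ha$. By Lemma~\ref{lem:chi},
\[
\langle\chi(h),\lambda\rangle=\langle\chi(ha)-\chi(a),\nu\rangle=\sum_{j=1}^r\hgt(g_{j-1}\beta_j)\,\langle\beta_j,\nu\rangle .
\]
The heights are positive and the pairings are nonnegative. If the sum vanishes, then every $t_{\beta_j}$ fixes $\nu$, and so $ha\nu=a\nu$.
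\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $v=e$, so that $C_i=[e,u_i]_R$. Let
\[
X=\{c\in W\mid c\mu\in\Cone(C_1\cup\cdots\cup C_k)\}.
\]
By Corollary~\ref{cor:acyclic}, it suffices to show that $X$ is acyclic.

Suppose that $c\in X$ and $c\to hc$. Write $c\mu=\sum_a\lambda_a$, where $a$ ranges over $C_1\cup\cdots\cup C_k$ and $\lambda_a\in aD$. By Lemma~\ref{lem:prefix}, we have $a\leq_Bha$ for each such $a$. Lemma~\ref{lem:positive} then gives $\langle\chi(h),\lambda_a\rangle\geq0$. If all of these pairings were zero, then $h$ would fix every $\lambda_a$, and hence would fix $c\mu$. This is impossible, since $h\neq e$ and $\mu$ has trivial stabilizer. Therefore, by Lemma~\ref{lem:chi},
\[
\langle\chi(hc),\mu\rangle-\langle\chi(c),\mu\rangle=\langle\chi(h),c\mu\rangle>0 .
\]
Thus $c\mapsto\langle\chi(c),\mu\rangle$ increases strictly along every arrow in $X$.
\end{proof}

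\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Realize the space in $\R^{n+1}$ as the unit sphere, an affine hyperplane, or a sheet of the hyperboloid. Then $W$ acts linearly, and the convex hull of a set lies in the convex cone that the set generates.

The polyhedron $P$ is cut out by inequalities $f_s\geq0$, where the linear functionals $f_s$ correspond to the unit inward normals of its facets. The Gram matrix of these normals satisfies the conditions of Section~\ref{sub:coxeter} (see \cite{Vinberg}), and we use it as the form on $V$. Then $f_t\circ s=f_t-2(\alpha_s,\alpha_t)f_s$. So the linear map $\varphi\colon\R^{n+1}\to V^*$ defined by $\langle\alpha_s,\varphi(y)\rangle=f_s(y)$ is $W$-equivariant. It takes $P$ into $D$, and the interior of $P$ into $D^\circ$.

Let $\Omega=\operatorname{conv}(P_1\cup\cdots\cup P_k)$ and $C_i=\Conv(v,u_i)$. Then $\varphi(\Omega)\subseteq\Cone(C_1\cup\cdots\cup C_k)$. For $p$ in the interior of $P$, Theorem~\ref{thm:main} with $\mu=\varphi(p)$ shows that at most $\prod_i|C_i|$ elements $c\in W$ satisfy $cp\in\Omega$. Integrating over $p$ gives $\vol\Omega\leq\vol P\cdot\prod_i|C_i|$. Finally, $|C_i|=\vol P_i/\vol P$.
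\end{proof}

\section{Combinatorial hulls in finite types}\label{sec:finite}

The two hulls can differ once the rank is at least three. In $S_4$, consider the three chambers
\[
x_1\geq x_2\geq x_3\geq x_4,\qquad x_1\geq x_3\geq x_2\geq x_4,\qquad x_1\geq x_4\geq x_2\geq x_3 .
\]
Their combinatorial hull consists of all six chambers on which $x_1$ is largest. Their geometric hull also satisfies $x_1+x_2\geq x_3+x_4$. To reach the combinatorial hull in the classical types, we replace the function used in Section~\ref{sec:geometric} by a lexicographic order.

In this section $W$ is finite, and we identify $V^*$ with $V$. We fix $u_1,\ldots,u_k\in W$ and write $C=\Conv(e,u_1,\ldots,u_k)$. Let $\Psi$ be the set of roots that are nonnegative on $D$ and on every $u_iD$. For $\mu\in D^\circ$, equation \eqref{eq:conv} says that
\begin{equation}\label{eq:conv-roots}
c\in C\quad\Longleftrightarrow\quad(\beta,c\mu)>0\ \text{ for all }\beta\in\Psi .
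\end{equation}

\subsection{Classical types}
We let $W$ act on $\R^n$ by permutations, signed permutations, or even signed permutations of the standard basis $\mathbf e_1,\ldots,\mathbf e_n$. In types $A_{n-1}$, $B_n$ and $D_n$, respectively, the chamber $D$ is given by
\[
x_n\geq\cdots\geq x_1,\qquad x_n\geq\cdots\geq x_1\geq0,\qquad x_n\geq\cdots\geq x_2\geq|x_1| .
\]
We order $\R^n$ lexicographically, comparing the last coordinates first.

\begin{lem}\label{lem:first-moved}
Let $h\neq e$ satisfy $u_i\leq_Bhu_i$ for all $i$. Let $m$ be the largest index with $h\mathbf e_m\neq\mathbf e_m$, and put $\eta=\mathbf e_m-h^{-1}\mathbf e_m$.
\begin{enumerate}
\item[(a)] The vector $\eta$ is either a root or $2\mathbf e_m$, and it is nonnegative on $D$ and on every $u_iD$.
\item[(b)] If $x\in\R^n$ and $(\eta,x)>0$, then $hx$ is lexicographically smaller than $x$.
\end{enumerate}
\end{lem}
\begin{proof}
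The vector $h^{-1}\mathbf e_m$ is $-\mathbf e_m$ or $\pm\mathbf e_j$ for some $j<m$, which gives the first claim in (a). For the second, put $\omega=\mathbf e_m+\cdots+\mathbf e_n$. Then $\omega\in D$ and $\eta=\omega-h^{-1}\omega$.

Let $a\in\{e,u_1,\ldots,u_k\}$ and $\nu\in D$, and take a chain \eqref{eq:chain} from $a$ to $ha$. Each difference $g_{j-1}\nu-g_j\nu$ is a nonnegative multiple of the positive root $g_{j-1}\beta_j$. Hence $(\eta,a\nu)=(\omega,a\nu-ha\nu)\geq0$.

For (b), note that $(hx)_j=x_j$ for $j>m$, and that $(hx)_m=x_m-(\eta,x)$.
\end{proof}

\begin{prop}\label{prop:AB}
Suppose that every irreducible factor of $W$ has type $A$, type $B$, or rank two. Then $C$ is acyclic for $(u_1,\ldots,u_k)$. Consequently $|C|\leq\prod_i|[e,u_i]_R|$.
\end{prop}
\begin{proof}
Bruhat order and inversion sets decompose along direct products. So a directed cycle in $C$ projects to a directed cycle in the corresponding hull in some irreducible factor, once repeated vertices are removed. We may therefore assume that $W$ is irreducible. Fix $\mu\in D^\circ$.

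In types $A$ and $B$, let $c\in C$ and $c\to hc$. The vector $\eta$ of Lemma~\ref{lem:first-moved} is a positive multiple of a root, and this root lies in $\Psi$. By \eqref{eq:conv-roots} we have $(\eta,c\mu)>0$. Thus $c\mu$ decreases lexicographically along every arrow in $C$.

In rank two, $\Cone(e,u_1,\ldots,u_k)$ is a planar cone generated by rays that lie on walls. It is therefore cut out by the roots in $\Psi$, and so it contains $C\mu$. Hence $C$ is contained in the set $X$ that was shown to be acyclic in the proof of Theorem~\ref{thm:main}.

The inequality follows from Corollary~\ref{cor:acyclic}.
\end{proof}

In type $D$, the vector $2\mathbf e_m$ is not a multiple of a root and need not be positive on $C$. We show that at most half of $C$ must be discarded to repair this.

\begin{proof}[Proof of Theorem~\ref{thm:typeD}]
Take $v=e$. The two points $\mu^{\pm}=(\pm1,2,\ldots,n)$ lie in $D^\circ$, and their orbits partition the signed permutations of $(1,2,\ldots,n)$. Let $Y$ be the set of these signed permutations on which every root of $\Psi$ is positive. By \eqref{eq:conv-roots}, we have $Y=C\mu^+\sqcup C\mu^-$, so $|Y|=2|C|$.

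Let $Z$ be the set of indices $m$ such that $\mathbf e_m$ is nonnegative on $D$ and on every $u_iD$. Put
\[
Y^+=\{x\in Y\mid x_m>0\text{ for all }m\in Z\}.
\]
We claim that $|Y^+|\geq|C|$. Let $x\in Y\setminus Y^+$, and choose $m\in Z$ with $x_m<0$. For every other $m'\in Z$, the root $\mathbf e_m+\mathbf e_{m'}$ lies in $\Psi$, so $x_{m'}>|x_m|$. Thus $x_m$ is the only negative coordinate indexed by $Z$, and it has the smallest absolute value among these coordinates.

Let $x'$ be obtained from $x$ by changing the sign of $x_m$. We check that $x'\in Y$. Only the roots of $\Psi$ of the form $\gamma\pm\mathbf e_m$, with $\gamma=\pm\mathbf e_j$, need attention. A root $\gamma+\mathbf e_m$ is larger at $x'$ than at $x$. If $\gamma-\mathbf e_m\in\Psi$, then $\gamma+\mathbf e_m\in\Psi$ as well, because $m\in Z$. In that case $(\gamma-\mathbf e_m,x')=(\gamma+\mathbf e_m,x)>0$. Hence $x'\in Y^+$. The index $m$ can be recovered from $x'$ as the element of $Z$ minimizing $|x'_m|$, so $x\mapsto x'$ is injective. This proves the claim.

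It follows that for one choice of $\mu\in\{\mu^+,\mu^-\}$, the set $X=\{c\in C\mid c\mu\in Y^+\}$ has at least $|C|/2$ elements. Let $c\in X$ and $c\to hc$, and take $m$ and $\eta$ from Lemma~\ref{lem:first-moved}. Either $\eta\in\Psi$, or $\eta=2\mathbf e_m$ with $m\in Z$. In both cases $(\eta,c\mu)>0$, so $c\mu$ decreases lexicographically along the arrow. Thus $X$ is acyclic, and Corollary~\ref{cor:acyclic} gives $|C|/2\leq\prod_i|[e,u_i]_R|$.
\end{proof}

\subsection{Reduction to a parabolic subgroup}
When $u$ and $w$ are opposite, there are no arrows. When they are opposite modulo $W(K)$, we show that all arrows come from $W(K)$.

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
The element $u^{-1}ww_0$ is unchanged by left translation of $u$ and $w$, so we may take $v=e$. Put $K=\Supp(u^{-1}ww_0)$ and $\bar w=ww_0$. Then $u$ and $\bar w$ lie in the same coset of $W(K)$. Write
\[
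u=p\,u_K,\qquad\bar w=p\,\bar w_K,\qquad y=\bar w_K\,w_0(K),
\]
where $p=u^K=\bar w^K$ and $w_0(K)$ is the longest element of $W(K)$.

Suppose that $u\leq_Bhu$ and $w\leq_Bhw$. The second condition is equivalent to $h\bar w\leq_B\bar w$. Since $hu$ and $h\bar w$ lie in the same coset, we get
\[
p\leq_B(hu)^K=(h\bar w)^K\leq_Bp .
\]
So $h=pgp^{-1}$ for some $g\in W(K)$. Comparing elements within the coset $pW(K)$ gives $u_K\leq_Bgu_K$ and $g\bar w_K\leq_B\bar w_K$. The latter is equivalent to $y\leq_Bgy$.

Define $\pi\colon W\to W(K)$ by $\pi(c)={}_K(p^{-1}c)$. For $h$ and $g$ as above, we have $\pi(hc)=g\,\pi(c)$. Therefore $\pi$ takes each arrow for $(u,w)$ in $W$ to an arrow for $(u_K,y)$ in $W(K)$.

It remains to compare the hulls. If $\beta$ is a positive root of $W(K)$, then $p\beta\in\Phi^+$, and
\[
\beta\in I_L(\pi(c))\quad\Longleftrightarrow\quad\beta\in I_L(p^{-1}c)\quad\Longleftrightarrow\quad p\beta\in I_L(c).
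\]
We have $\pi(u)=u_K$ and $\pi(\bar w)=\bar w_K$. Since $I_L(w)$ is the complement of $I_L(\bar w)$ in $\Phi^+$, we also have $\pi(w)=y$. By \eqref{eq:conv}, the map $\pi$ takes $\Conv(e,u,w)$ into the hull of $\{e,u_K,y\}$ in $W(K)$. That hull is acyclic by Proposition~\ref{prop:AB}. Hence $\Conv(e,u,w)$ is acyclic, and Corollary~\ref{cor:acyclic} gives \eqref{eq:hull}.
\end{proof}

\begin{remark}
Acyclicity is more than the method needs. To prove \eqref{eq:hull} for a triple $(u,e,w)$, it would suffice to show that the entrywise product of $A_u$ and $A_w$ is nonsingular on $\Conv(e,u,w)$. We do not know whether this holds in every finite Coxeter group.
\end{remark}

\section{Products of Schubert classes}\label{sec:cohomology}

Let $W$ be the Weyl group of $G$. We now rescale the simple roots so that $\Phi$ is the root system of $G$; the statements and proofs of Section~\ref{sub:schubert} are unaffected. The classes $\xi^x$ then take values in $\Lambda=\Z[\alpha_s\mid s\in S]$.

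We use the following description of the cohomology of $G/B$ \cite{Kostant-Kumar,Billey}. The free module $\mathcal H=\bigoplus_{x\in W}\Lambda\,\xi^x$ is closed under pointwise multiplication. Setting every $\alpha_s$ to zero gives a surjective ring homomorphism $\mathcal H\to H^*(G/B;\Z)$ with $\xi^x\mapsto\sigma_x$.

For a function $\phi\colon W\to Q$ and $s\in S$, define the \emph{left divided difference}
\[
(\delta_s\phi)(g)=\alpha_s^{-1}\bigl(\phi(g)-s(\phi(sg))\bigr).
\]
These well-known operators preserve the constant functions with values in $\Lambda$, and satisfy
\begin{equation}\label{eq:leibniz}
\delta_s(\phi\psi)=(\delta_s\phi)\,\psi+\phi\,(\delta_s\psi)-\alpha_s\,(\delta_s\phi)(\delta_s\psi).
\end{equation}
Applying \eqref{eq:left-recursion} with $sg$ in place of $g$, to both $x$ and $sx$, gives
\begin{equation}\label{eq:delta}
\delta_s\xi^x=\xi^{sx}\ \text{ if }sx<_Bx,\qquad\delta_s\xi^x=0\ \text{ otherwise.}
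\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
Put $x=w_0u^{-1}$ and $y=u^{-1}=w_0x$. Then $W/U=[e,x]_L$, and the inverses of the elements of $U$ form the interval $[e,y]_L$. Let $M\subseteq\mathcal H$ be the $\Lambda$-span of the products $\xi^a\xi^b$ with $a\leq_Lx$ and $b\leq_Ly$. We show that $M=\mathcal H$.

By \eqref{eq:leibniz} and \eqref{eq:delta}, the module $M$ is stable under every $\delta_s$. By \eqref{eq:delta}, every Schubert class is obtained from $\xi^{w_0}$ by applying these operators. So it is enough to show that $\xi^{w_0}\in M$.

For $z\in W$, put $d=zw_0$ and define $\phi_z(g)=d^{-1}\bigl(\xi^z(dg)\bigr)$. By Lemma~\ref{lem:schubert}(a),
\[
\phi_z=\sum_{b\leq_Lz}d^{-1}\bigl(\xi^{zb^{-1}}(d)\bigr)\,\xi^b ,
\]
and the coefficients lie in $\Lambda$. Hence $\phi_x\phi_y\in M$.

If $\phi_x(g)\neq0$, then $x\leq_Bxw_0g$. If $\phi_y(g)\neq0$, then $y\leq_Byw_0g$, which is equivalent to $xw_0g\leq_Bx$. So $\phi_x\phi_y$ vanishes except at $g=w_0$. At that point, Lemma~\ref{lem:schubert}(c) gives
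\[
\phi_z(w_0)=\pm\prod_{\beta\in I_R(z)}w_0\beta .
\]
Since $I_R(x)\sqcup I_R(y)=\Phi^+$, the value of $\phi_x\phi_y$ at $w_0$ is $\pm\prod_{\beta\in\Phi^+}\beta$. Therefore $\phi_x\phi_y=\pm\xi^{w_0}$, and $M=\mathcal H$. Setting the $\alpha_s$ to zero proves the spanning statement.

The group $H^*(G/B;\Z)$ is free of rank $|W|$. So our spanning family is a basis if and only if $|W/U|\cdot|U|=|W|$. The map $W/U\times U\to W$ is surjective by \cite[Thm.~1.3]{GG}, so this equality holds if and only if the map is bijective. By \cite[Thm.~1.4]{GG}, that happens exactly when $u$ is separable.
\end{proof}

\end{document}
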